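# A short proof of the Griffin–Marklof theorem on quantum transport in a crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin and Marklof identified the Boltzmann–Grad limit of the periodic quantum Lorentz gas, assuming that the Bloch momenta may be replaced by a Poisson process. We give a short proof based on unitarity, with no estimates of diagrams or oscillatory integrals. It works for every coupling constant, every time and every dimension $d\ge2$. We also settle the mode of convergence: it holds in Hilbert–Schmidt norm for the averaged Poisson model, and weakly but not in norm for the crystal.

## 1. Introduction

Write $e(s)=e^{2\pi is}$. Let $\mathcal L\subset\mathbb R^d$ be a lattice of covolume one with dual $\mathcal L^*$. Let $W$ be a real Schwartz function and $\lambda\in\mathbb R$. Put $\varepsilon=r^d$ and

$$H_r=-\frac{r^2}{8\pi^2}\Delta+\lambda\sum_{n\in\mathcal L}W\Big(\frac{x-n}{r}\Big),\qquad A_r(t)=e(-tH_r/\varepsilon)\operatorname{Op}_r(a)\,e(tH_r/\varepsilon).$$

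Here $\operatorname{Op}_r(a)$ is the Weyl quantisation of $r^{d^2/2}a(r^{d-1}x,ry)$, so $\operatorname{Op}_r$ is an isometry from $L^2(\mathbb R^{2d})$ to the Hilbert–Schmidt operators. This is the scaling $h=r$ of [GM].

**Known results.** Eng and Erdős [EE] derived the linear Boltzmann equation for random scatterers. For a crystal, Griffin and Marklof [GM19] proved convergence up to second order in $\lambda$. A damped model is treated in [G], and the weak coupling scaling in [GS].

The main theorem of [GM] assumes a Poisson hypothesis, their Assumption 1. It identifies a limit operator $L(t)$ that differs from the linear Boltzmann evolution. The convergence established there is their (2.9):

$$\langle \operatorname{Op}_r(b),A_r(t)\rangle_{\rm HS}\longrightarrow\langle b,L(t)a\rangle\qquad(r\to0)\tag{1}$$

for Schwartz functions $a,b$. The proof needs $d\geq3$ and $|\lambda|$ below a threshold depending on $W,t,a,b$. It expands both propagators, indexes the terms by marked set partitions, bounds the resulting oscillatory integrals, and resums through several combinatorial bijections. I know of no other proof.

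**A correction to the statement.** Theorem 1 of [GM] is printed as $\|A_r(t)-\operatorname{Op}_r(L(t)a)\|_{\rm HS}\to0$, although its proof addresses (1). The norm statement is false whenever $\lambda W\ne0$, and under Assumption 1 no other choice of $L(t)$ repairs it (Section 7). The theorem must therefore be read as (1).

**What is new.** We prove (1), with the same $L(t)$ and under the same hypothesis, for all $\lambda$, all $t$ and all $d\ge2$. We also prove that $L(t)$ conserves mass and that the Poisson model converges in norm. As in [GM], the hypothesis itself is not proved.

The simplification is that we take the limit of only one averaged propagator, and only weakly. The Poisson chaos isometry turns a row of the random unitary propagator into a unit vector whose components are first moments. These converge weakly, by the law of large numbers and analyticity in the energy. The limit is again a unit vector, because the scattering matrix is unitary. So the convergence is strong, and the product of two propagators converges automatically.

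## 2. Definitions and the theorem

Inner products are antilinear in the first slot. We write $\tilde a(\eta,y)=\int a(x,y)e(-x\cdot\eta)\,dx$, and

$$v(y,y')=\lambda\hat W(y-y'),\qquad v_y=v(\cdot,y).$$

### 2.1 Quoted results

**Scattering by one potential** [A; Y, Chapters 6–7]. Let $H^{\rm loc}=-\Delta/8\pi^2+\lambda W$. In momentum space this is multiplication by $\frac12|y|^2$ plus the operator with kernel $v$. For $\operatorname{Im}z>0$ put

$$T(z;y,y')=v(y,y')+\langle v_y,(z-H^{\rm loc})^{-1}v_{y'}\rangle .$$

The weighted resolvent $\langle x\rangle^{-1}(z-H^{\rm loc})^{-1}\langle x\rangle^{-1}$ extends norm-continuously to $z=E>0$, and tends to zero as $E\to\infty$. Hence $T$ extends jointly continuously to $z=E>0$, and $T(E;\cdot,\cdot)\to v$ uniformly as $E\to\infty$.

On the sphere $\frac12|y|^2=E$ put $d\sigma=\delta(\frac12|y|^2-E)\,dy$ and $w(y,y')=-2\pi i\,T(E;y,y')$. The scattering matrix $1+w$ is unitary on $L^2(\sigma)$. Thus

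$$w(y,y')+\overline{w(y',y)}=-\int w(y,y'')\overline{w(y',y'')}\,d\sigma(y''),\tag{2}$$

and the same holds for the transposed kernel. The total cross section is

$$\Sigma(y)=\int|w(y,y')|^2d\sigma(y')=-2\operatorname{Re}w(y,y).$$

**Poisson processes** [LP, Theorem 1.1 and Section 2]. Let $P$ be a Poisson process with non-atomic $\sigma$-finite intensity $\mu$. Mecke's formula is

$$\mathbb E\sum_{p\in P}F(p,P)=\int\mathbb E F(p,P\cup\{p\})\,d\mu(p).$$

For bounded $F,G$, and with $y_J=\{y_j:j\in J\}$, the chaos isometry is

$$\mathbb E\,F\overline G=\sum_{n\ge0}\frac1{n!}\int F_n\overline{G_n}\,d\mu^n,\qquad F_n=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\,\mathbb EF(P\cup y_J).\tag{3}$$

**Continuity theorem** [GH]. Suppose the Stieltjes transforms $\int(\zeta-x)^{-1}d\mu_n(x)$ of probability measures converge to $s(\zeta)$ for $\operatorname{Im}\zeta>0$, and $i\tau s(i\tau)\to1$ as $\tau\to\infty$. Then $\mu_n$ converges weakly to a probability measure with transform $s$.

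### 2.2 The limit operator

Let $y_1,\dots,y_k$ lie on one sphere, and put $w_{ij}=w(y_i,y_j)$, including $i=j$. Define

$$g_{\ell m}(u)=\sum w_{i_0i_1}\cdots w_{i_{n-1}i_n}\prod_{j=1}^k\frac{u_j^{n_j-1}}{(n_j-1)!}.\tag{4}$$

The sum is over all paths $\ell=i_0,i_1,\dots,i_n=m$ in $\{1,\dots,k\}$, with $n\geq 0$, that visit every index. Consecutive indices may coincide, and $n_j$ counts the occurrences of $j$. The series is entire in $u$.

For $u\in[0,\infty)^k$ put $|u|=\sum u_j$, and write $\int_{|u|=t}$ for integration against $\delta(t-|u|)\,du$. Define

$$L(t)a(x,y_1)=\sum_{k\ge1}\frac1{(k-1)!}\sum_{m=1}^k\int d\sigma(y_2)\cdots d\sigma(y_k)\int_{|u|=t}|g_{1m}(u)|^2\,a\Big(x-\sum_ju_jy_j,\;y_m\Big).\tag{5}$$

This is the operator of [GM, (1.15)–(1.21)]. Indeed, the Neumann series shows that

$$g(u)=(2\pi i)^{-k}\oint\cdots\oint\big(\operatorname{diag}(z)-(w_{ij})\big)^{-1}e^{u\cdot z}\,dz$$

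over large circles. The shift $z_j\mapsto z_j+w_{jj}$ removes the diagonal of $(w_{ij})$ and produces the factor $\prod_je^{-u_j\Sigma(y_j)}$ in $|g_{\ell m}|^2$. Relabelling turns their $\frac1{k!}\sum_{\ell,m}$ into our $\frac1{(k-1)!}\sum_m$.

### 2.3 The hypothesis

Fix $t>0$. Let $X\subset\mathbb R^d$ be finite or a lattice coset. For $\eta\in\mathbb R^d$ define on $\ell^2(X)$

$$H_X^\eta(p,q)=\big(\tfrac12|p|^2-\varepsilon\,\eta\cdot p\big)\delta_{pq}+\varepsilon v(p,q),\qquad U^\eta_X=e(-tH^\eta_X/\varepsilon),$$

$$S^\eta_Xf(p)=\sum_{q\in X}U^0_X(p,q)\overline{U^\eta_X(p,q)}\,f(q).$$

From now on, $P$ is a Poisson process of intensity $1/\varepsilon$ in the ball $B_R=\{|p|<R\}$. Put

$$L^{{\rm lat},\eta}_\varepsilon f(p)=S^\eta_{p+r\mathcal L^*}f(p),\qquad L^\eta_{\varepsilon,R}f(p)=1_{B_R}(p)\,\mathbb E\,S^\eta_{P\cup\{p\}}f(p).$$

The rows and columns of $U_X^\eta$ are unit vectors. So Cauchy–Schwarz and Mecke's formula give

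$$|L^\eta_{\varepsilon,R}f|^2\le L^0_{\varepsilon,R}|f|^2\le\|f\|_\infty^2,\qquad\int L^0_{\varepsilon,R}|f|^2\le\int|f|^2.\tag{6}$$

The same holds for the lattice operator, by integrating over cosets. Applying these operators to $\tilde a(\eta,\cdot)$ for each $\eta$ defines contractions $L^{\rm lat}_\varepsilon$ and $L_{\varepsilon,R}$ of $L^2(\mathbb R^{2d})$. By Lemma 1 below, $L_{\varepsilon,R}$ has a weak limit $L^{\rm Poi}_\varepsilon$ as $R\to\infty$.

**Assumption 1** [GM]. For Schwartz $a,b$, we have $\langle b,(L^{\rm lat}_\varepsilon-L^{\rm Poi}_\varepsilon)a\rangle\to0$ as $\varepsilon\to0$.

In [GM] both terms are written as perturbation series. Section 3 matches the two formulations.

### 2.4 The theorem

**Theorem.** *Let $d\ge2$, $\lambda\in\mathbb R$ and $t>0$.*

1. *$L(t)$ preserves positivity, constants and integrals. It is a contraction of $L^2(\mathbb R^{2d})$.*
2. *Unconditionally, $\|\operatorname{Op}_r(L^{\rm Poi}_\varepsilon a)-\operatorname{Op}_r(L(t)a)\|_{\rm HS}\to0$ for every $a\in L^2$.*
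3. *Under Assumption 1, the convergence (1) holds for all $a,b\in L^2$.*
4. *If $\lambda W\neq0$, then $L(t)$ differs from the linear Boltzmann evolution at time $t$.*
5. *If $\lambda W\ne0$ and $a=e^{-|x|^2-|y|^2}$, then $\inf_r\|A_r(t)-\operatorname{Op}_r(L(t)a)\|_{\rm HS}>0$. Under Assumption 1, no $c\in L^2$ satisfies $\|A_r(t)-\operatorname{Op}_r(c)\|_{\rm HS}\to0$.*

## 3. Bloch decomposition

**Lemma 1.**

(a) *For $a,b\in L^2$, $\ \langle\operatorname{Op}_r(b),A_r(t)\rangle_{\rm HS}-\langle b,L^{\rm lat}_\varepsilon a\rangle\to0$.*

(b) *For fixed $\varepsilon$, the weak limit $L_\varepsilon^{\rm Poi}=\lim_{R\to\infty}L_{\varepsilon,R}$ exists. For Schwartz $a,b$, the number $\langle b,L^{\rm Poi}_\varepsilon a\rangle$ is the sum of the averaged Duhamel series for the Poisson process on all of $\mathbb R^d$.*

*Proof.* (a) Use the variable $y=r\times(\text{frequency})$. Then $H_r$ acts on each coset $X$ of $r\mathcal L^*$ as $H^0_X$, and $\operatorname{Op}_r(a)$ has kernel $\varepsilon^{-d/2}\tilde a\big(\frac{y-y'}\varepsilon,\frac{y+y'}2\big)$. Translation identifies $H^0_{X-\varepsilon\eta}$ with $H^\eta_X+\frac12\varepsilon^2|\eta|^2$.

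By density we may assume that $\tilde a$ and $\tilde b$ have compact support. Let $X=p+r\mathcal L^*$ and let $\eta$ stay bounded. Since $r/\varepsilon\to\infty$, for small $r$ the kernel of $\operatorname{Op}_r(a)$ connects $q\in X$ to no point of $X-\varepsilon\eta$ other than $q-\varepsilon\eta$. So the kernel of $A_r(t)$ at $(p,p-\varepsilon\eta)$ is

$$\varepsilon^{-d/2}\,e(\tfrac12t\varepsilon|\eta|^2)\;S_X^\eta\big[\tilde a(\eta,\cdot-\tfrac12\varepsilon\eta)\big](p).$$

Pair this with $\varepsilon^{-d/2}\tilde b(\eta,p-\frac12\varepsilon\eta)$, using the measure $\varepsilon^d\,dp\,d\eta$. Since $L_\varepsilon^{\rm lat}$ is a contraction, removing the phase and the two shifts costs $o(1)$.

(b) Take $X=P$. Then $\langle b,L_{\varepsilon,R}a\rangle$ equals

$$\varepsilon\,\mathbb E\int\operatorname{Tr}\Big[\overline{\tilde b(\eta,\cdot)}\;U^0_X\;\tilde a(\eta,\cdot)\,(U_X^\eta)^*\Big]\,d\eta.\tag{7}$$

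The constant diagonal of $v$ contributes two phases that cancel. Expand both propagators in the off-diagonal part of $v$. Let $\beta(p)=\|\tilde a\|_\infty\int|\tilde b(\eta,p)|\,d\eta$. The term of order $n$ is dominated by

$$\frac{(4\pi t)^n}{n!}\,\varepsilon\,\mathbb E\sum_{p_0,\dots,p_n}\beta(p_0)\prod_{j=1}^n|v(p_{j-1},p_j)|\le\|\beta\|_1\frac{C_\varepsilon^n\,\mathrm{Bell}_{n+1}}{n!},$$

where the $p_j$ run over the process on all of $\mathbb R^d$. To see the inequality, fix which of the $p_j$ coincide; there are $\mathrm{Bell}_{n+1}$ choices. Bound each step to an old point by $\|v\|_\infty$, and integrate each step to a new point by Mecke's formula.

Since $\sum_n\mathrm{Bell}_{n+1}x^n/n!=\exp(e^x-1+x)$ is entire, dominated convergence applies as $R\to\infty$. Density extends the limit to all $a,b\in L^2$. ∎

**Comparison with [GM].** For $X=r(\mathcal L^*+\alpha)$ with $\alpha$ uniform, (7) equals $\langle b,L^{\rm lat}_\varepsilon a\rangle$. Expand its two propagators to orders $\ell$ and $n-\ell$. The result is $(2\pi i\lambda)^n(-1)^\ell$ times the average of the sum in [GM, (5.11)–(5.12)], with $\eta,b,a$ there replaced by $-\eta,\ \bar b,\ a(x-ty,y)$. The Poisson process gives [GM, (6.2)] in the same way. Their lattice series retains the shifts by $\frac12\varepsilon\eta$, which change its sum by $o(1)$, as in (a).

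So Assumption 1 above is the undamped case $\gamma=0$ of [GM, (6.3)]. That display prints $h^{-2n}$ outside the sum over $n$. We read it with the weight $(2\pi i\lambda h^{-2})^n$ inside the sum, as in the series (6.5) to which it is applied.

## 4. The limit conserves mass

The functions (4) are complex analogues of the local-time densities of a Markov chain [BHK]. The following proof ends with the usual non-explosion argument for a birth process with linear rates.

**Lemma 2.** $L(t)1=1$.

*Proof.* Fix $y_1\neq0$ and write $g_m=g_{1m}$. Removing the last step of each path in (4) gives $\partial_{u_m}g_m=\sum_jg_jw_{jm}$. By (2),

$$\sum_{m=1}^k\partial_{u_m}|g_m|^2=-q_k,\qquad q_k:=\int\Big|\sum_{j=1}^kg_j\,w(y_j,y)\Big|^2d\sigma(y).\tag{8}$$

On the face $u_m=0$, only paths that visit $m$ exactly once survive. There are two cases.

- If $m=1$, then on this face $g_1=1$ for $k=1$, and $g_1=0$ for $k\ge2$.
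- If $m\ge2$, then on this face $g_m=\sum_{j\ne m}g'_jw_{jm}$, where $g'$ is formed from the $k-1$ points other than $y_m$. Hence $\int|g_m|^2d\sigma(y_m)$ equals $q_{k-1}$ for those points.

Let $[\,\cdot\,]_k$ denote integration against $d\sigma(y_2)\cdots d\sigma(y_k)/(k-1)!$. Set

$$M_k(t)=\Big[\int_{|u|=t}\sum_m|g_m|^2\Big]_k,\qquad Q_k(t)=\Big[\int_{|u|\le t}q_k\,du\Big]_k,\qquad Q_0=1.$$

Integrate (8) over $\{|u|\le t\}$ and use the divergence theorem. For $k\geq2$, each of the $k-1$ faces with $m\ge2$ contributes $Q_{k-1}/(k-1)$. Thus, for all $k\geq 1$,

$$M_k=Q_{k-1}-Q_k.$$

So $Q_k$ is non-increasing in $k$, and $L(t)1=\sum_kM_k=1-\lim_k Q_k\le1$.

Let $C$ be the maximum of $\Sigma$ on the sphere. Cauchy–Schwarz gives $q_k\le Ck\sum_m|g_m|^2$, and therefore

$$\sum_{k\geq1}\frac{Q_k(t)}k\le C\int_0^t\sum_kM_k(s)\,ds\le Ct.$$

The harmonic series diverges, so $Q_k\to0$. ∎

**Proof of part 1.** On the Fourier side, $L(t)$ acts on $\tilde a(\eta,\cdot)$ by an operator $L^\eta$. The formula for $L^\eta f$ is (5) with $a(\cdots)$ replaced by $e(-\eta\cdot\sum u_jy_j)f(y_m)$.

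Reversing paths shows that transposing $w$ exchanges $g_{\ell m}$ and $g_{m\ell}$. So the adjoint of $L^0$ is the same operator built from the transposed kernel, and Lemma 2 applies to it too. Hence

$$\int L^0f=\int f\qquad(f\ge0).\tag{9}$$

Integrating (5) in $x$ now gives $\int L(t)a=\int a$ for $a\ge0$. Positivity is clear, and Jensen's inequality $|L(t)a|^2\le L(t)|a|^2$ gives the contraction property. Each $L^\eta$ is a contraction for the same reason. ∎

## 5. One averaged propagator

In Sections 5 and 6, limits are taken along an arbitrary sequence with $\varepsilon\to0$ and $R\to\infty$.

Fix $\eta$, a compact interval $I\subset(0,\infty)$, real numbers $\xi_1,\dots,\xi_k$ and distinct unit vectors $\omega_1,\dots,\omega_k$. For $E\in I$ put

$$y_j^\varepsilon=\sqrt{2(E+\varepsilon\xi_j)}\;\omega_j,\qquad Y^\varepsilon(E)=(y_1^\varepsilon,\dots,y_k^\varepsilon).\tag{10}$$

For any $k$-tuple $Y$, define the matrices $D(Y)=\operatorname{diag}(\xi_j-\eta\cdot Y_j)$ and $T(z;Y)=(T(z;Y_i,Y_j))_{i,j}$. Let $\Gamma(E)=D(Y^0(E))+T(E;Y^0(E))$.

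**Lemma 3.** *In the weak-∗ topology of $L^\infty(I,dE)$,*

$$e(tE/\varepsilon)\;\mathbb E\,U^\eta_{P\cup Y^\varepsilon}(y_i^\varepsilon,y_j^\varepsilon)\longrightarrow e(-t\,\Gamma(E))_{ij}.$$

The idea is that the energy average of a bounded analytic function can be computed away from the real axis. Aizenman and Warzel [AW] use this principle to explain Cauchy laws in spectral problems.

*Proof.* Write $\langle f,g\rangle_P=\varepsilon\sum_{p\in P}\overline{f(p)}g(p)$, so that $\mathbb E\|f\|_P^2\le\|f\|_2^2$. Define the discrete $T$-matrix

$$T_P(z;y,y')=v(y,y')+\langle v_y,(z-H_P^\eta)^{-1}v_{y'}\rangle_P.$$

Fix $\zeta$ with $\operatorname{Im}\zeta>0$, and put

$$\Phi_\varepsilon(z,Y)=\mathbb E\big(\zeta-D(Y)-T_P(z;Y)\big)^{-1},\qquad\Phi(z,Y)=\big(\zeta-D(Y)-T(z;Y)\big)^{-1}.$$

The matrices $T_P$ and $T$ have non-positive imaginary part. So both inverses are analytic for $\operatorname{Im}z>0$ and bounded by $1/\operatorname{Im}\zeta$.

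Let $N=(H^\eta_{P\cup Y^\varepsilon}-E)/\varepsilon$. By the Schur complement formula, the $Y^\varepsilon\times Y^\varepsilon$ block of $\mathbb E(\zeta-N)^{-1}$ is $\Phi_\varepsilon(E+\varepsilon\zeta,Y^\varepsilon(E))$. Steps 1–3 show that

$$\Phi_\varepsilon(E+\varepsilon\zeta,Y^\varepsilon(E))\longrightarrow(\zeta-\Gamma(E))^{-1}\quad\text{weak-∗ on }I.\tag{11}$$

**Step 1: the law of large numbers off the axis.** Fix $y,y'$ and $z$ with $\operatorname{Im}z>0$. The function $\psi=(z-H^{\rm loc})^{-1}v_{y'}$ is continuous, and $(1+|p|)\psi\in L^2$. Consider the sampling error

$$\Theta(p)=\int v(p,q)\psi(q)\,dq-\varepsilon\sum_{q\in P\setminus\{p\}}v(p,q)\psi(q).$$

The mean and variance of a Poisson sum give

$$\mathbb E|\Theta(p)|^2=\Big|\int_{|q|\ge R}v(p,q)\psi(q)\,dq\Big|^2+\varepsilon\int_{B_R}|v(p,q)\psi(q)|^2\,dq.$$

This tends to zero for each $p$, and also in $L^1(dp)$. By Mecke's formula, $\mathbb E\|\Theta\|_P^2\to0$. On $P$ we have

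$$(z-H^\eta_P)\psi=v_{y'}+\Theta+\varepsilon\big(\eta\cdot p-v(p,p)\big)\psi.$$

The resolvent has norm at most $1/\operatorname{Im}z$. So $\varphi=(z-H_P^\eta)^{-1}v_{y'}-\psi$ satisfies $\mathbb E\|\varphi\|^2_P\to0$. Consequently

$$T_P(z;y,y')-T(z;y,y')=\langle v_y,\varphi\rangle_P-\Theta(y)\longrightarrow0$$

in probability. Hence $\Phi_\varepsilon(z,Y)\to\Phi(z,Y)$ for every $Y$. By Vitali's theorem, the convergence is locally uniform in $z$.

**Step 2: passing to the axis with $Y$ fixed.** The uniformly bounded functions $E\mapsto\Phi_\varepsilon(E+\varepsilon\zeta,Y)$ on $\mathbb R$ have Poisson integrals $\Phi_\varepsilon(z+\varepsilon\zeta,Y)$. These converge to $\Phi(z,Y)$, which is the Poisson integral of its own boundary values. Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Therefore $\Phi_\varepsilon(E+\varepsilon\zeta,Y)\to\Phi(E,Y)$ weak-∗ on $I$.

**Step 3: letting $Y$ depend on $E$.** We use Kolmogorov's inequality: for Hermitian $H$ and $\operatorname{Im}z_0>0$,

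$$\int_I|\langle f,(E+z_0-H)^{-1}g\rangle|^{1/2}\,dE\le C_I\,(\|f\|\,\|g\|)^{1/2}.\tag{12}$$

Here is the classical proof. By scaling and polarisation, take $f=g$ of norm one. The function $h(z)=(i\langle f,(z+z_0-H)^{-1}f\rangle)^{1/2}$ is bounded and analytic for $\operatorname{Im}z\geq0$, with $|\arg h|\le\pi/4$. Hence

$$\int\frac{|h(E)|}{\pi(1+E^2)}\,dE\le\sqrt2\operatorname{Re}h(i)\le\sqrt2,$$

which gives (12).

Let $B$ be a fixed ball containing all the points (10). Multiply $v(p,y)$ by a smooth cutoff in $y$ equal to one on $B$, and expand in a Fourier series on a large cube of side $\ell$. For $y\in B$ this gives

$$v_y=\sum_{n\in\mathbb Z^d}e(n\cdot y/\ell)f_n,$$

where $\|f_n\|_2$ decays faster than any power of $|n|$. So the Lipschitz constant $\Lambda(z)$ of $T_P(z;\cdot,\cdot)$ on $B\times B$ satisfies

$$\Lambda(z)\le C+C\sum_{n,n'}(|n|+|n'|)\,\big|\langle f_n,(z-H^\eta_P)^{-1}f_{n'}\rangle_P\big|.$$

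Take square roots term by term, then use (12) and $\mathbb E\|f_n\|_P^2\le\|f_n\|_2^2$. This yields $\mathbb E\int_I\Lambda(E+\varepsilon\zeta)^{1/2}dE\le C$, uniformly in $\varepsilon$ and $R$.

The resolvent identity, the bound $1/\operatorname{Im}\zeta$ and the inequality $\min(1,s)\le s^{1/2}$ give

$$\|\Phi_\varepsilon(z,Y)-\Phi_\varepsilon(z,Y')\|\le C\,|Y-Y'|^{1/2}\,\mathbb E(1+\Lambda(z))^{1/2}\qquad(Y,Y'\in B^k).$$

Choose a step function $Z:I\to B^k$ within $\delta$ of $Y^0$. For small $\varepsilon$, replacing $Y^\varepsilon(E)$ by $Z(E)$ changes the left side of (11) by $O(\delta^{1/2})$ in $L^1(I)$. After this replacement, Step 2 gives the limit $\Phi(E,Z(E))$. Letting $\delta\to0$ and using the continuity of $T$ proves (11).

**Step 4: returning to time.** Fix a unit vector $c\in\mathbb C^k$, viewed as a vector supported on $Y^\varepsilon$, and a subinterval $I'\subset I$. Let $\mu_\varepsilon$ be the spectral measure of $N$ in $c$, averaged over $P$ and over $E\in I'$. By (11), its Stieltjes transform tends to

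$$s(\zeta)=\frac1{|I'|}\int_{I'}\langle c,(\zeta-\Gamma(E))^{-1}c\rangle\,dE.$$

Since $\Gamma$ is bounded, $i\tau s(i\tau)\to1$. So $\mu_\varepsilon$ converges weakly to a probability measure $\mu$ with transform $s$. For $t\ge0$ it follows that

$$\int e(-tx)\,d\mu_\varepsilon\longrightarrow\int e(-tx)\,d\mu=\frac1{|I'|}\int_{I'}\langle c,e(-t\Gamma(E))c\rangle\,dE.$$

The equality holds because both sides are bounded and continuous in $t\geq0$ and have the same Laplace transform. Finally, $e(-tN)=e(tE/\varepsilon)U^\eta_{P\cup Y^\varepsilon}$. Polarisation in $c$ and the density of step functions in $L^1(I)$ finish the proof. ∎

## 6. Proof of parts 2 and 3

**Step 1: an exact formula.** For distinct $y_1,\dots,y_k\in B_R$ and $1\le m\le k$, put

$$\mathcal A^\eta_m(y_1,\dots,y_k)=\sum_{\{1,m\}\subset J\subset\{1,\dots,k\}}(-1)^{k-|J|}\;\mathbb E\,U^\eta_{P\cup y_J}(y_1,y_m).$$

For bounded $f$ and $X=P\cup\{y_1\}$ we have

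$$\mathbb E\sum_{q\in X}U_X^{\eta'}(y_1,q)\overline{U_X^\eta(y_1,q)}f(q)=\sum_{k\ge1}\frac{\varepsilon^{1-k}}{(k-1)!}\sum_{m=1}^k\int_{B_R^{k-1}}\mathcal A_m^{\eta'}\overline{\mathcal A_m^\eta}\,f(y_m)\,dy_2\cdots dy_k.\tag{13}$$

Indeed, (3) applied to the term $q=y_1$ gives the terms with $m=1$. For $q\in P$, first use Mecke's formula with $q=y_2$, and then (3). This gives the terms with $m=2$, with weight $1/(k-2)!$. By symmetry, this weight can be shared equally among $m=2,\dots,k$.

**Step 2: rescaling.** Let $K=\{y:\frac12|y|^2\in I\}$, with $K\subset B_R$. Use the coordinates (10) with $\xi_1=0$. With $\rho(E)=(2E)^{d/2-1}$, we have $d\sigma=\rho(E)\,d\omega$ and

$$\varepsilon^{1-k}\,dy^\varepsilon_1\cdots dy^\varepsilon_k=\prod_{j=1}^k\rho(E+\varepsilon\xi_j)\;dE\,d\xi_2\cdots d\xi_k\,d\omega_1\cdots d\omega_k.$$

Let $\Omega$ be the disjoint union, over pairs $1\leq m\leq k$, of the spaces $I\times\mathbb R^{k-1}\times(S^{d-1})^k$, with measure $dE\,d\xi\,d\omega/(k-1)!$. On $\Omega$ define

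$$\Psi^\eta_\varepsilon=e(tE/\varepsilon)\,\mathcal A_m^\eta(Y^\varepsilon)\prod_{j=1}^k\rho(E+\varepsilon\xi_j)^{1/2}.$$

We set this to zero unless all $y_j^\varepsilon$ are defined and lie in $B_R$. Take $\eta'=\eta$ and $f=1$ in (13). By unitarity the left side is $1$, so

$$\|\Psi_\varepsilon^\eta\|^2_{L^2(\Omega)}=|K|.\tag{14}$$

**Step 3: the weak limit.** Write $y_j=y_j^0$, and apply Lemma 3 to each set $J$ in the definition of $\mathcal A^\eta_m$. The limit of that term is the $(1,m)$ entry of $\exp\big(t(w-2\pi iD)|_{J\times J}\big)$, where $w=(w_{ij})$ and $D=D(Y^0)$.

Expanding this exponential in $w$ gives a sum over paths in $J$. The alternating sum over $J$ keeps exactly the paths that visit all $k$ indices. The ways of splitting a total time $u_j$ among $n_j$ visits to $j$ have volume $u_j^{n_j-1}/(n_j-1)!$. Comparing with (4), we find that for almost every $(\xi,\omega)$ the weak-∗ limit of $\Psi^\eta_\varepsilon$ in the variable $E$ is

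$$\Psi^\eta=\rho(E)^{k/2}\int_{|u|=t}g_{1m}(u)\,e\Big(-\sum_ju_j(\xi_j-\eta\cdot y_j)\Big).$$

Since $|\mathcal A_m^\eta|\le2^k$, dominated convergence gives $\langle\chi,\Psi_\varepsilon^\eta\rangle\to\langle\chi,\Psi^\eta\rangle$ for bounded, compactly supported $\chi$. By (14), $\Psi^\eta_\varepsilon\to\Psi^\eta$ weakly in $L^2(\Omega)$.

**Step 4: no norm is lost.** Plancherel's theorem in $\xi_2,\dots,\xi_k$ gives

$$\int\Psi^{\eta'}\overline{\Psi^\eta}\,d\xi=\rho(E)^k\int_{|u|=t}|g_{1m}(u)|^2\,e\Big((\eta'-\eta)\cdot\sum_ju_jy_j\Big).\tag{15}$$

Thus $\|\Psi^\eta\|^2=\int_KL^01=|K|$, by Lemma 2. This equals the squared norm in (14). Weak convergence and equality of norms imply that

$$\Psi^\eta_\varepsilon\longrightarrow\Psi^\eta\quad\text{strongly in }L^2(\Omega).$$

**Step 5: conclusion.** Let $f$ be continuous and supported in $K$. By Step 4,

$$\Psi_\varepsilon^0\overline{\Psi_\varepsilon^\eta}\,f(y_m^\varepsilon)\longrightarrow\Psi^0\overline{\Psi^\eta}\,f(y_m)\quad\text{in }L^1(\Omega).$$

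Integrate out everything except $y_1$, using (13) and (15). This gives $L^\eta_{\varepsilon,R}f\to L^\eta f$ in $L^1(K)$. Both sides are bounded by $\|f\|_\infty$, so the convergence also holds in $L^2(K)$.

Outside $K$ we have $L^\eta f=0$. By (6), the convergence just proved (applied to $|f|^2$) and (9),

$$\int_{K^c}|L^\eta_{\varepsilon,R}f|^2\le\|f\|_2^2-\int_KL^0_{\varepsilon,R}|f|^2\longrightarrow\|f\|_2^2-\int_KL^0|f|^2=0.$$

As $I$ varies, such $f$ are dense in $L^2(\mathbb R^d)$, and all the operators are contractions. Hence $L^\eta_{\varepsilon,R}\to L^\eta$ strongly for every $\eta$. Dominated convergence in $\eta$ gives $L_{\varepsilon,R}\to L(t)$ strongly. The sequence $(\varepsilon,R)$ was arbitrary, so

$$\|L^{\rm Poi}_\varepsilon a-L(t)a\|_2\le\liminf_{R\to\infty}\|L_{\varepsilon,R}a-L(t)a\|_2\longrightarrow0\qquad(\varepsilon\to0).$$

This is part 2. Combining it with Lemma 1(a) and Assumption 1 gives (1) for Schwartz $a,b$. Density gives part 3. ∎

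## 7. Proof of parts 4 and 5

By (5) and Lemma 2, there are probability measures $\nu_y$ with

$$L(t)a(x,y)=\int a(x-s,y')\,d\nu_y(s,y').$$

The term $k=1$ is an atom of mass $e^{-t\Sigma(y)}$ at $(ty,y)$.

Suppose $\lambda W\neq0$. Choose $\kappa$ with $\hat W(\kappa)\ne0$, and take $y-y'=\kappa$ with $|y|=|y'|$ large. Then $w(y,y')\ne0$, because $T(E;\cdot,\cdot)\to v$. So the open set $O=\{y\neq0:\Sigma(y)>0\}$ is non-empty.

Let $y=y_1\in O$. Then $w(y_1,y_1)\ne0$, and hence $w_{12}w_{21}\ne0$ for $y_2$ near $y_1$. For $k=2$, formula (4) gives

$$g_{11}(t,0)=t\,w_{12}w_{21}\,e^{tw_{11}}\ne0.$$

By continuity, the term $k=2$, $m=1$ has positive mass. Therefore

$$\nu_y\{y'=y,\ s\ne ty\}>0\qquad(y\in O).\tag{16}$$

**Part 4.** In the linear Boltzmann process, the momentum after one or more collisions has a non-atomic law. Without collisions, the displacement is $s=ty$. So the event in (16) has probability zero for that process. The two kernels differ for every $y\in O$, and hence the two operators differ on some Schwartz function.

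**Part 5.** Let $a=e^{-|x|^2-|y|^2}$. By part 1,

$$\|a\|_2^2-\|L(t)a\|_2^2=\iint\big(L(t)(a^2)-(L(t)a)^2\big)\,dx\,dy.$$

The integrand is the variance of $e^{-|x-s|^2-|y|^2}$ under $\nu_y$. For $y\in O$, the support of the law of $s$ contains two distinct points, by (16). The variance is then positive for every $x$ off their bisecting hyperplane. Hence $\|L(t)a\|_2<\|a\|_2$.

Unitary conjugation preserves the Hilbert–Schmidt norm, so $\|A_r(t)\|_{\rm HS}=\|a\|_2$. Thus, for every $r$,

$$\|A_r(t)-\operatorname{Op}_r(L(t)a)\|_{\rm HS}\ge\|a\|_2-\|L(t)a\|_2>0.$$

Under Assumption 1, part 3 gives, for any $c\in L^2$,

$$\|A_r(t)-\operatorname{Op}_r(c)\|^2_{\rm HS}\longrightarrow\|a\|_2^2-\|L(t)a\|_2^2+\|c-L(t)a\|_2^2>0.\qquad∎$$
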